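# Optimal recovery of the interaction graph of a stochastic neural network with hidden neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte, Galves, Löcherbach and Ost showed that, in the discrete-time Galves–Löcherbach model, the presynaptic neurons of a given neuron can be estimated consistently if they are all observed. We show that each synapse and its sign can be recovered from the spike trains of its two endpoints alone. The error is exponentially small, whatever the rest of the possibly infinite network does. Suppose $N$ neurons are observed, their spiking probabilities lie in $[p,1-p]$, and synaptic effects are at least $m$. The minimax observation time for error probability $\delta$ is then of order $\log(N/\delta)/(p^3m^2)$. The optimal error exponent is $(1/4+o(1))p^3m^2$ as $p,m\to0$, and our estimator attains it. Without hidden inputs the optimal exponent is of order $p^2m^2$.

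## 1. Model and previous results

Let $\Lambda$ be a countable set of neurons. A network consists of:

- weights $W_{j\to i}$ with $W_{i\to i}=0$ and $\sup_i\sum_j|W_{j\to i}|<\infty$;
- kernels $g_j(t)\ge0$ with $g_j(1)>0$ and $\sup_jg_j(t)<\infty$ for each $t\ge1$;
- nondecreasing functions $\varphi_i:\mathbb R\to[0,1]$;
- an initial past $(X_t)_{t\le0}$ in which every neuron has spiked.

Let $L_t^i=\sup\{s\le t:X_s(i)=1\}$, and let the $\xi_t(i)$ be independent and uniform on $(0,1)$. The dynamics [1, 2] are
$$U_t(i)=\sum_jW_{j\to i}\sum_{s=L_t^i+1}^tg_j(t+1-s)X_s(j),\qquad X_{t+1}(i)=\mathbf 1\{\xi_{t+1}(i)\le\varphi_i(U_t(i))\}.$$
In particular, a spike resets the potential: $U_t(i)=0$ if $X_t(i)=1$. Stationarity is not assumed.

We observe $X_1(F),\dots,X_n(F)$ for a set $F$ of $N$ neurons. Put $V_i=\{j:W_{j\to i}\ne0\}$, $w_{ji}=W_{j\to i}g_j(1)$ and $\sigma_{ji}=\operatorname{sign}w_{ji}\in\{-1,0,1\}$. Let
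$$\mathcal I_i=\Big[\sum_k\min(w_{ki},0),\ \sum_k\max(w_{ki},0)\Big],$$
and define $\mathcal I_{ji}$ in the same way with the term $k=j$ omitted. The *effect* of $j$ on $i$ is
$$\mu_{ji}=\inf_{u\in\mathcal I_{ji}}|\varphi_i(u+w_{ji})-\varphi_i(u)|.$$

If $\varphi_i$ is strictly increasing, then $\mu_{ji}>0$ for all $j\in V_i$. Indeed, each interval between $u$ and $u+w_{ji}$ contains a cell of a fixed finite grid of mesh $|w_{ji}|/2$. If $\varphi_i\in C^1$ and $j\in V_i$, then $\mu_{ji}$ is at least the separation used in [2],
$$m_i=\inf_{\mathcal I_i}\varphi_i'\cdot\inf_{j\in V_i}|w_{ji}|.$$

### Known results for this model

Duarte, Galves, Löcherbach and Ost [2] assume strictly positive kernels and strictly increasing $C^1$ functions $\varphi_i$ with values in $[p,1-p]$.

Their Theorem 1 gives strong consistency when $V_i\subset F$. For a tuning parameter $\gamma<1/2$, the false positive bound at threshold $\epsilon$ is $4n^{3/2-\gamma}e^{-\epsilon^2n^{2\gamma}/2}$. The false negative bound is similar, with $m_i-\epsilon$ in place of $\epsilon$.

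Their Theorem 2 treats $V_i\not\subset F$, assuming also bounded derivatives and polynomially bounded kernels. It adds the error term
$$C(e^{\alpha_0n}\vee n)\sum_{j\notin F}|W_{j\to i}|.$$
This term diverges with $n$, so it gives no consistency for fixed $F$.

Their estimator also needs $n$ exponential in $N$. It uses only patterns that occur more than once, and the probability that any configuration of $F\setminus\{i\}$ repeats by time $n$ is at most $n^2(1-p)^{N-1}$.

Brochini et al. [3] study the same estimator and the effect of unobserved neurons on it. Ferreira et al. [4] prove consistency of a likelihood method for a finite, fully observed, logistic variant with bounded memory.

### Known results for related models

De Santis, Galves, Nappo and Piccioni [5] recover synapses from pairs of neurons in finite *continuous-time* networks. For in-degree at most $d$, rates in $[\alpha,\beta]$ and rate gap $m$, their error exponent is a constant times $m^4\alpha^9/(d^2\beta^{12})$. De Santis [6] improves this estimator. Both papers control the bias from hidden neurons by using time windows of length $O(1/d)$, which is impossible in discrete time.

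Ost and Reynaud-Bouret [7] prove Lasso oracle inequalities under partial observation. These concern spiking probabilities rather than exact graph recovery. Linkerhägner et al. [8] show that time of order $\log N$ is necessary and sufficient for a class of stationary Hawkes networks with sparse, weak interactions.

To my knowledge, neither consistency with arbitrary hidden inputs nor minimax rates were known for the model of [2].

## 2. New results

Fix $i\ne j$. Call $t\ge2$ a *fall* if $X_{t-1}(i)=1$ and $X_t(i)=0$. Call a fall a *trial* if also $X_{t-1}(j)=1$. Let $T_1<T_2<\cdots$ be the trials, and set
$$Z_k=X_{T_k}(j),\qquad Y_k=X_{T_k+1}(i),\qquad K_n=\#\{k:T_k\le n-1\}.$$
Define
$$\hat\tau_K=\frac{\sum_{k\le K}Z_kY_k}{\sum_{k\le K}Z_k}-\frac{\sum_{k\le K}(1-Z_k)Y_k}{\sum_{k\le K}(1-Z_k)},$$
with $\hat\tau_K=0$ if a denominator vanishes. The estimator is
$$\hat\sigma_{ji}(n,\epsilon)=\operatorname{sign}(\hat\tau_{K_n})\,\mathbf 1\{|\hat\tau_{K_n}|>\epsilon\}.$$
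It takes one pass through two spike trains.

Anchoring at the reset of the target $i$ comes from [2, 5, 6]. The additional step here is to condition on the reset of the *source* $j$. The next value of $j$ is then an independent coin toss, so each trial is an exactly randomized experiment. In a related spirit, Lepperød et al. [9] use refractoriness under external stimulation as an approximate instrumental variable.

**Theorem 1 (arbitrary hidden network).** Suppose $p\le\varphi_i,\varphi_j\le1-p$ for some $p>0$, and let $0<\epsilon\le1$.

(a) If $j\notin V_i$, then
$$\mathbb P\big(\exists n'\ge n:\hat\sigma_{ji}(n',\epsilon)\ne0\big)\le6e^{-np^3\epsilon^2/420}.$$

(b) If $j\in V_i$ and $\epsilon<\mu_{ji}$, then
$$\mathbb P\big(\exists n'\ge n:\hat\sigma_{ji}(n',\epsilon)\ne\sigma_{ji}\big)\le6e^{-np^3(\mu_{ji}-\epsilon)^2/420}.$$

(c) Drop the bounds involving $p$, and assume only that $\varphi_i$ is strictly increasing and $0<\varphi_j(0)<1$. Then $\hat\sigma_{ji}(n,K_n^{-1/4})=\sigma_{ji}$ for all large $n$, almost surely on the event that $i$ and $j$ spike simultaneously infinitely often. Under the assumptions of [2], this event has probability one.

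The condition $0<\varphi_j(0)<1$ cannot simply be dropped. Otherwise $j$ and a hidden neuron $r$ could be identical deterministic threshold units with the same input, and $j\to i$ could not be distinguished from $r\to i$.

For the optimality statements we use two classes of networks with $|F|=N$.

- $\mathcal H=\mathcal H(N,p,m)$ consists of those with $p\le\varphi_k\le1-p$ for $k\in F$, and $\mu_{ji}\ge m$ for every edge with both ends in $F$.
- $\mathcal O\subset\mathcal H$ consists of those in which also $V_i\subset F$ for all $i\in F$.

Let $\mathcal R_n(\mathcal C)$ be the infimum, over all estimators based on $X_1(F),\dots,X_n(F)$, of the worst-case probability over $\mathcal C$ of misidentifying the graph on $F$. Let $n^*(\mathcal C,\delta)$ be the least $n$ with $\mathcal R_n(\mathcal C)\le\delta$. In the theorems below, $c$ and $C$ are positive absolute constants.

**Theorem 2 (minimax observation time).** For $N\ge2$ and $p,m,\delta\in(0,1/10]$,
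$$c\,\frac{\log(N/\delta)}{p^3m^2}\le n^*(\mathcal H,\delta)\le C\,\frac{\log(N/\delta)}{p^3m^2}.$$
The upper bound is attained by $\hat\sigma(n,m/2)$. The lower bound holds even for finite networks of in-degree at most two that satisfy all assumptions of [2], with all $\varphi_k\in[p,1-p]$ and all $m_k\ge m$.

**Theorem 3 (sharp exponent).** Fix $N\ge2$. The lower and upper limits of $-\frac1n\log\mathcal R_n(\mathcal H)$ as $n\to\infty$ are both
$$\big(\tfrac14+o(1)\big)p^3m^2\qquad\text{as }(p,m)\to(0,0).$$
The estimator $\hat\sigma(n,m/2)$ attains this exponent.

**Theorem 4 (observed neighbourhoods).** Let $p,m,\delta\in(0,1/10]$, $N\ge3$ and $\Gamma=20p^{-1/2}m^{-3}$. There is an estimator $\hat V_i$ such that, for every network in $\mathcal H$ and every $i\in F$ with $V_i\subset F$,
$$\mathbb P(\hat V_i\ne V_i)\le4N\exp(\Gamma-np^2m^2/240).$$
Moreover,
$$c\,\frac{\log(N/\delta)}{p^2m^2}\le n^*(\mathcal O,\delta)\le C\,\frac{\log(N/\delta)+\Gamma}{p^2m^2}.$$

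Thus, once $\log(N/\delta)\ge\Gamma$, hidden neurons cost a factor of order exactly $1/p$. I do not claim that $\Gamma$ is optimal. The estimator in Theorem 4 uses exhaustive search.

## 3. Proof of Theorem 1

Write $w,\sigma,\mu$ for $w_{ji},\sigma_{ji},\mu_{ji}$. Put $b=\varphi_j(0)$ and $v=b(1-b)$. If $T_k=\infty$, define $(Z_k,Y_k)$ from fresh randomness, with $Z_k\sim\mathrm{Ber}(b)$ and then $Y_k\sim\mathrm{Ber}(\varphi_i(wZ_k))$. Let $\mathcal G_k$ be generated by the first $k$ pairs.

**Lemma 1.** We have $\mathbb E[Z_k\mid\mathcal G_{k-1}]=b$ and $\mathbb E[(Z_k-b)Y_k\mid\mathcal G_{k-1}]=v\tau_k$, where $|\tau_k|\le1$. If $\sigma=0$, then $\tau_k=0$. Otherwise $\sigma\tau_k\ge\mu$.

*Proof.* Take $E\in\mathcal G_{k-1}$ and put $E_t=E\cap\{T_k=t\}$. Trials are at least two steps apart. Hence $E_t$ is determined by $\xi_t(i)$ and the uniforms up to time $t-1$. On $E_t$, the two resets give
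$$Z_k=\mathbf 1\{\xi_t(j)\le b\},\qquad U_t(i)=U'+wZ_k,\qquad U'=\sum_{l\ne j}w_{li}X_t(l)\in\mathcal I_{ji}.$$
Neither $E_t$ nor $U'$ depends on $\xi_t(j)$ or $\xi_{t+1}(i)$. Integrating out these two variables gives $\mathbb E[Z_k;E_t]=b\,\mathbb P(E_t)$ and
$$\mathbb E[(Z_k-b)Y_k;E_t]=v\,\mathbb E[\varphi_i(U'+w)-\varphi_i(U');E_t].$$
The same identities hold for $t=\infty$ with $U'=0$. Sum over $t$ and use the monotonicity of $\varphi_i$. ∎

Let $\bar Z,\bar Y,\bar\tau_K$ be the averages over $k\le K$. Put $\hat v=\bar Z(1-\bar Z)$ and $B_K=\sum_{k\le K}(Z_k-b)$. Direct calculation gives
$$K\hat v\hat\tau_K=\sum_{k\le K}(Z_k-b)(Y_k-\bar Y),\qquad K|\hat v-v|\le|B_K|.\tag{1}$$

**Lemma 2.** Let $0<\epsilon\le1$ and $K_0>0$. Outside an event of probability at most $4e^{-K_0v\epsilon^2/21}$, all $K\ge K_0$ satisfy
$$|B_K|<\epsilon Kv/3\qquad\text{and}\qquad|\hat\tau_K-\bar\tau_K|<\epsilon.$$

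*Proof.* Put $A_K=\sum_{k\le K}[(Z_k-b)(2Y_k-1)-2v\tau_k]$. By Lemma 1, each $M\in\{\pm A,\pm B\}$ is a martingale with increments bounded by $3/2$ and conditional variances at most $v$. By Bernstein's moment bound, $\exp(\lambda M_K-Kv\lambda^2/(2-\lambda))$ is a supermartingale for $0<\lambda<2$.

Take $\eta=\epsilon/3$ and $\lambda=2\eta/(2+\eta)$. The maximal inequality for nonnegative supermartingales gives
$$\mathbb P(\exists K\ge K_0:M_K\ge\eta Kv)\le e^{-K_0v\eta^2/(2+\eta)}\le e^{-K_0v\epsilon^2/21}.$$

Now suppose $|A_K|,|B_K|<\eta Kv$. By (1),
$$K\hat v\hat\tau_K=Kv\bar\tau_K+A_K/2-(\bar Y-\tfrac12)B_K.$$
Hence $\hat v|\hat\tau_K-\bar\tau_K|<2\eta v$, while $\hat v>(1-\eta)v$. Finally, $2\eta/(1-\eta)\le\epsilon$. ∎

**Lemma 3.** Suppose $p\le\varphi_i,\varphi_j\le1-p$. Let $D_n$ be the number of falls up to time $n-1$.

1. If $np\ge20$, then $\mathbb P(D_n<np/5)\le e^{-np/9}$.
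2. For all $n$, $\mathbb P(K_n<np^2/10)\le2e^{-np^2/40}$.
3. For $0<\eta<1/3$ and $n\ge n_0(p,\eta)$, $\mathbb P(K_n<(1-3\eta)np^2/2)\le2e^{-\eta^2np^2/12}$.

*Proof.* At each step, $X_t(i)$ changes value with conditional probability at least $p$. Changes alternate in direction, so $2D_n+1$ stochastically dominates $\mathrm{Bin}(n-2,p)$.

Mark a fall $t$ if $\xi_{t-1}(j)\le p$. Every marked fall is a trial. Because $i$ resets at $t-1$, the event that the $k$-th fall is $t$, together with the earlier marks, is determined by $\xi_{t-1}(i)$, $\xi_t(i)$ and the uniforms up to time $t-2$. These are independent of $\xi_{t-1}(j)$. So the successive marks are i.i.d. $\mathrm{Ber}(p)$.

We use Chernoff's bound: a binomial variable with mean $a$ is at most $(1-\eta)a$ with probability at most $e^{-\eta^2a/2}$.

For (1), take $\eta=1/2$. We have $(n-2)p\ge0.95np$ and $(0.475np-1)/2\ge np/5$.

For (2), apply the bound also to the first $\lceil np/5\rceil$ marks. The claim is trivial if $np<20$.

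For (3) and large $n$, we have $D_n\ge(1-2\eta)np/2$ outside an event of probability $e^{-\eta^2(n-2)p/2}$. Apply the bound to the first $\lceil(1-2\eta)np/2\rceil$ marks, whose sum has mean at least $np^2/6$. ∎

Parts (a) and (b) of Theorem 1 follow from Lemma 1, Lemma 3(2), and Lemma 2 with $K_0=np^2/10$. We use $v\ge p/2$, and accuracy $\epsilon$ or $\mu-\epsilon$ respectively.

For (c), Lemma 2 and the Borel–Cantelli lemma give $|\hat\tau_K-\bar\tau_K|<K^{-1/4}$ for all large $K$, almost surely. Each simultaneous spike is followed by a trial with conditional probability $1-\varphi_i(0)>0$. By Lévy's conditional Borel–Cantelli lemma, $K_n\to\infty$ almost surely on the stated event. Since $\mu>0$ whenever $\sigma\ne0$, the conclusion follows. Under the assumptions of [2], a simultaneous spike has conditional probability at least $p^2$ at every step, so the event has probability one. ∎

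A union bound now gives
$$\mathcal R_n(\mathcal H)\le6N^2e^{-np^3m^2/1680},$$
which proves the upper bound in Theorem 2.

## 4. The lower bounds in Theorems 2 and 4

We construct small networks $P$ and $Q$, without and with the edge $j\to i$, whose observed laws are close. Call $(1,0,0,\dots)$ the *pulse kernel*. Let $[x]_p$ denote $x$ clipped to $[p,1-p]$. Capital letters denote spike trains, so $I_t=X_t(i)$, $J_t=X_t(j)$, and so on.

### 4.1. The target neuron

Take a neuron $c$ with no inputs, $\varphi_c\equiv1-p$, $g_c(1)=m$, and $g_c(t)=1$ for $t\ge2$. All other neurons have the pulse kernel. Set $W_{c\to i}=-1$ and $\varphi_i(u)=[1/4+u]_p$. Neuron $i$ has at most one further input $s$, of weight $w\in[0,2m]$. Initially every neuron spikes at all times $\le-2$, and only $c$ spikes at times $-1$ and $0$.

Let $S_t$ indicate that $I_t=0$ and $c$ has no spike in $(L_t^i,t-1]$. The spiking probability of $i$ at time $t+1$ is
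$$\begin{cases}1/4&\text{if }I_t=1,\\ 1/4-mC_t+wX_t(s)\in[0.15,0.45]&\text{if }S_t=1,\\ p&\text{otherwise.}\end{cases}\tag{2}$$
We have $S_0=S_1=0$ and $S_t\le S_t':=I_{t-1}+1-C_{t-1}$. Thus $x_t=\mathbb EI_t$ satisfies
$$x_{t+1}\le p+x_t/4+(x_{t-1}+p)/2.$$
Induction gives $x_t\le6p$, and so
$$\mathbb ES_t'\le7p.\tag{3}$$
For $y\in[0.15,0.45]$, the relative entropy between Bernoulli laws satisfies
$$\mathrm{kl}(x,y)\le\frac{(x-y)^2}{y(1-y)}\le8(x-y)^2.\tag{4}$$
Below, $P_n$ and $Q_n$ are the laws of $(I_t,J_t,C_t)_{1\le t\le n}$.

### 4.2. No hidden neurons

Let $\varphi_j\equiv p$. In $P$, neuron $i$ has no further input. In $Q$, it has input $j$ with weight $m$. The chain rule and (2)–(4) give
$$\mathrm{KL}(Q_n\|P_n)\le8m^2\sum_{t=2}^{n-1}\mathbb E_Q[S_t'J_t]\le56\,np^2m^2.\tag{5}$$

### 4.3. A hidden common input

Add neurons $h$ and $r$, with $\varphi_h\equiv p$. Let $j$ and $r$ each have the single input $h$, with weight $1$, and set
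$$\varphi_j(u)=\varphi_r(u)=[p+(1-2p)u]_p.$$
In $P$, the further input of $i$ is $r$, with weight $2m$. In $Q$, it is $j$, with weight $m$. Only $i$ and $j$ belong to $F$. Revealing $C$ as well can only help an estimator.

Let $O_t$ be the history of $(I,J,C)$ through time $t$, and put $\rho_t=P(R_t=1\mid O_t)$. All histories have positive probability under both laws.

Neither $O_t$ nor $I_{t+1}$ depends on $\xi_t(h)$. So in both networks $I_{t+1},J_{t+1},C_{t+1}$ are conditionally independent given $O_t$. The last two have the same conditional laws under $P$ and $Q$. In particular, $J_{t+1}=1$ has conditional probability $p$ if $J_t=1$, and at most $2p$ otherwise. The chain rule gives
$$\mathrm{KL}(Q_n\|P_n)\le8m^2\sum_{t=2}^{n-1}\mathbb E_Q\big[S_t'(J_t-2\rho_t)^2\big].\tag{6}$$

*Claim: for $t\ge2$, we have $|J_t-2\rho_t|\le6p$ unless $J_{t-1}=J_t=1$.*

Work under $P$. The triple $(H_{t-1},\xi_t(j),\xi_t(r))$ is independent of $(O_{t-1},I_t,C_t,R_{t-1})$. By Bayes' rule, $P(H_{t-1}=1\mid O_t,R_{t-1})$ is at most $p$ if $J_t=0$, and equals $1/2$ if $(J_{t-1},J_t)=(0,1)$.

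If $J_t=0$, this gives $\rho_t\le2p$, as required. This bound also holds at $t=1$, where $\rho_1=p$.

If $(J_{t-1},J_t)=(0,1)$, then $\rho_t=(1-\pi)/2+\pi p$, where
$$\pi=P(R_{t-1}=1\mid O_t)=P(R_{t-1}=1\mid O_{t-1},I_t).$$
By (2), changing $R_{t-1}$ changes the probability of either value of $I_t$ by a factor of at most $3$. Since $J_{t-1}=0$, we get $\pi\le3\rho_{t-1}\le6p$. As $|1-2\rho_t|\le\pi$, the claim follows.

The conditional independence above also gives $\mathbb E_Q[S_t'J_{t-1}J_t]\le2p^2\,\mathbb E_QS_t'$. Combining this with the claim, (3) and (6), we obtain
$$\mathrm{KL}(Q_n\|P_n)\le8m^2n\,(36p^2+2p^2)\,7p=2128\,np^3m^2.\tag{7}$$

### 4.4. Many copies

Take $k=\lfloor N/3\rfloor$ disjoint copies of the construction in §4.2, or $k=\lfloor N/2\rfloor$ copies of that in §4.3. Pad $F$ with isolated neurons. Choose $P$ or $Q$ independently and uniformly for each copy. The resulting networks lie in $\mathcal O$ and $\mathcal H$, respectively.

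Let $\kappa$ be the bound in (5) or (7). The Bretagnolle–Huber inequality [10, Lemma 2.6] states that $\sum\min(P_n,Q_n)\ge\frac12e^{-\mathrm{KL}(Q_n\|P_n)}$. So the Bayes error $q$ for one copy is at least $e^{-\kappa}/4$.

The posterior factorizes over copies. Hence the best probability of identifying all copies is $(1-q)^k\le1/(1+kq)$. If this is at least $1-\delta$, then $e^{-\kappa}\le5\delta/k$. Since $k/\delta\ge10$ and $N\le5k$,
$$\kappa\ge\log\frac{k}{5\delta}\ge\frac16\log\frac{5k}\delta\ge\frac16\log\frac N\delta.$$
This proves both lower bounds.

It remains to meet all assumptions of [2]. Replace each zero kernel value by $\eta>0$. Replace each rate function by a strictly increasing $C^1$ function with bounded derivative and values in $[p,1-p]$, at uniform distance at most $\eta$. For small $\eta$ we can keep $\varphi_i'=1$ on $[-m,2m]$ and, in §4.3, $\varphi_j',\varphi_r'\ge1/2$ on $[0,1]$.

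The graphs are unchanged, and every neuron with an input has separation at least $m$ in the sense of [2]. For fixed $n$, the laws converge in total variation as $\eta\to0$, because the networks are finite and the limiting rate functions are continuous. An estimator with error at most $\delta$ on all these approximations therefore has error at most $\delta$ on their limits. This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

Throughout, $p$ and $m$ are small, and the constants in $O(\cdot)$ are absolute.

### 5.1. The estimator attains the exponent

Fix a pair $(j,i)$ and a deterministic $K$. Consider the decision based on $\hat\tau_K$ with threshold $m/2$. By Lemma 2 with $\epsilon=4m$, outside an event of probability $4e^{-Kvm^2/2}$ we have
$$|B_K|\le2mKv,\qquad|\hat\tau_K-\bar\tau_K|<4m.\tag{8}$$
Under (8), a wrong decision implies $|\hat\tau_K|\le4m$.

For a constant $y\in[0,1]$, put $\zeta_k=(Z_k-b)(Y_k-y)$. Then $|\zeta_k|\le1$, and $\zeta_k$ has conditional mean $v\tau_k$. For $|x|\le1/2$ we have $\log(1+x)\ge x-x^2/2-|x|^3$. Successive conditioning therefore gives $\mathbb Ee^{\Phi(\lambda,y)}\le1$ for $|\lambda|\le1/2$, where
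$$\Phi(\lambda,y)=\lambda\sum_{k\le K}(\zeta_k-v\tau_k)-\big(\tfrac12+|\lambda|\big)\lambda^2\sum_{k\le K}\zeta_k^2.$$

Suppose (8) holds and the decision is wrong. Take $y=\bar Y$. In each group $\{k:Z_k=z\}$, the average of $(Y_k-y)^2$ is at most $1/4+\hat\tau_K^2$. Also $\sum(Z_k-b)^2=Kv+(1-2b)B_K$. Hence
$$\sum\zeta_k^2\le(\tfrac14+O(m))Kv.$$

Choose $\lambda=2m\operatorname{sign}\hat\tau_K$ if $\sigma=0$, and $\lambda=-2m\sigma$ otherwise. In the first case $|\hat\tau_K|>m/2$ and $\bar\tau_K=0$. In the second, $\sigma\hat\tau_K\le m/2$ and $\sigma\bar\tau_K\ge m$. In both cases, (1) and (8) show that the first term of $\Phi$ satisfies
$$\lambda K(\hat v\hat\tau_K-v\bar\tau_K)\ge(1-2m)Kvm^2.$$
Thus $\Phi\ge(1/2-O(m))Kvm^2$.

There are two possible values of $\lambda$ and $K+1$ possible values of $\bar Y$. By Markov's inequality and a union bound, a wrong decision has probability at most
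$$(2K+6)\exp\big(-(\tfrac12-O(m))Kvm^2\big).$$

Sum this over $(1-3m)np^2/2\le K\le n$, and use $v\ge p(1-p)$. By Lemma 3(3) with $\eta=m$, smaller values of $K_n$ have probability at most $2e^{-np^2m^2/12}\le2e^{-np^3m^2/4}$ for large $n$. After a union bound over pairs, the error exponent is at least $(1/4-O(p+m))p^3m^2$, uniformly over $\mathcal H$.

### 5.2. No estimator does better

It suffices to take $F=\{i,j\}$, since isolated neurons can be added. We construct two networks whose observed transition probabilities differ only after one rare pattern. The construction uses deterministic hidden neurons, which $\mathcal H$ allows. Here $o(1)$ and $\sim$ refer to $(p,m)\to(0,0)$. Put $u=2\sqrt m$.

**The hidden circuit.** All kernels are pulse kernels except that of $a$.

- Neuron $a$ always spikes. It has $W_{a\to i}=-1$, $g_a(1)=u$, and $g_a(t)=1$ for $t\ge2$.
- Neuron $h$ has $\varphi_h\equiv p\sqrt m$. It is the only input of $j$, with weight $1$ and $\varphi_j$ as in §4.3.
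- For $l\in\{0,1\}$, neurons $e_l,y_l,r_l$ have rate function $\mathbf 1_{[1,\infty)}$. Neuron $e_l$ has input $e_{1-l}$ with weight $1$. Neuron $y_l$ has inputs $e_l,j$ with weights $1,-1$. Neuron $r_l$ has inputs $e_l,h,j$ with weights $\frac12,\frac12,-1$.

Every neuron spikes at all negative times. At time $0$, exactly $i,j,a,e_0$ spike.

Then $e_0$ and $e_1$ alternate. The neurons $y_l,r_l$ are silent whenever $e_l$ spikes at a time $t\ge0$, so their resets never interfere. For $t\ge1$,
$$X_t(y_0)+X_t(y_1)=1-J_{t-1},\qquad X_t(r_0)+X_t(r_1)=H_{t-1}(1-J_{t-1}).$$

The process $J$ is a Markov chain. It spikes with probability $p$ after a spike, and with probability $\beta=p+(1-2p)p\sqrt m\sim p$ otherwise. Let $\alpha_z=\mathbb P(H_{t-1}=1\mid J_{t-1}=0,J_t=z)$. Then
$$\alpha_1=\frac{p(1-p)\sqrt m}\beta,\qquad\alpha_0=\frac{p^2\sqrt m}{1-\beta}.$$
Put $w=m/(\alpha_1-\alpha_0)\sim\sqrt m$. For small $p$ and $m$, we have $w\le u$ and $w\alpha_0\le u/2$.

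**The target.** Define
$$\varphi_i(x)=\begin{cases}p&x\le-6u,\\ p+6u+x&-6u\le x\le-3u/2,\\ \frac12+u+x&-u-m\le x\le-u,\\ 1-p&x\ge0,\end{cases}$$
and interpolate linearly in the two gaps. The slope is at least $1$ throughout $[-6u,0]$.

- In $Q$, set $W_{y_l\to i}=-u$ and $W_{j\to i}=-m$.
- In $P$, set $W_{y_l\to i}=-u+w\alpha_0$ and $W_{r_l\to i}=-w$.

All unspecified weights are zero. In $Q$ we have $\mathcal I_{ji}=[-3u,0]$, so $\mu_{ji}\ge m$. Thus both networks lie in $\mathcal H$.

**The observed laws.** The variable $H_{t-1}$ affects the observations through time $t$ only via $J_t$. Also $w(\alpha_{J_t}-\alpha_0)=mJ_t$. It follows that, given the observed past, $I_{t+1}$ is independent of $J_{t+1}$ and equals $1$ with probability
$$\begin{cases}1-p&I_t=1,\\ p&I_{t-1}=I_t=0,\\ p+4u-mJ_t&(I_{t-1},I_t,J_{t-1})=(1,0,0),\\ \frac12-\theta J_t&(I_{t-1},I_t,J_{t-1})=(1,0,1).\end{cases}$$
Here $\theta=0$ under $P$ and $\theta=m$ under $Q$. For $\theta\in[0,m]$, call this second-order Markov chain $M_\theta$. All its transition probabilities are positive.

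Consider the stationary law of $M_{m/2}$, and let $x$ be the probability of $I_t=1$. The probability of $I_t=J_t=1$ is at most $\beta x$. Equating the frequencies of the transitions $1\to0$ and $0\to1$ of $I$ gives
$$px\le p(1-x)+px(p+4u)+p\beta x.$$
Hence $x\le1/2+o(1)$. The parameter $\theta$ matters only after the pattern $(I_{t-1},I_t,J_{t-1},J_t)=(1,0,1,1)$. Its stationary probability $f$ satisfies
$$f\le p^2\beta x\le(\tfrac12+o(1))p^3.$$

Let $\ell_{\theta,n}$ be the log-likelihood ratio of $M_{m/2}$ to $M_\theta$ over $n$ steps. For $\theta\in\{0,m\}$, the ergodic theorem gives, $M_{m/2}$-almost surely,
$$\frac{\ell_{\theta,n}}n\longrightarrow d_\theta:=f\cdot\mathrm{kl}\Big(\frac{1-m}2,\frac12-\theta\Big)\le\big(\tfrac14+o(1)\big)p^3m^2.$$
For any test between $P$ and $Q$, the two error probabilities sum to at least
$$\sum\min(M_0,M_m)=\mathbb E_{M_{m/2}}\,e^{-\max(\ell_{0,n},\ell_{m,n})}.$$
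For every $\eta>0$ and all large $n$, this is at least $\frac12e^{-n(\max(d_0,d_m)+\eta)}$. ∎

## 6. The upper bound in Theorem 4

We may assume $np\ge20$, since otherwise the bound is trivial. Put $V=V_i$ and $M=\lceil np/5\rceil$. If $t$ is the $s$-th fall of $i$, set $x_s=X_t(F\setminus\{i\})$ and $y_s=X_{t+1}(i)$. By Lemma 3(1), the first $M$ pairs are observed except with probability $e^{-np/9}$. On that exceptional event, output any set.

Condition on the $s$-th fall being $t$, on $\xi_t(i)$, and on all uniforms before time $t$. The earlier pairs are then determined. The coordinates of $x_s$ are independent, with means $\pi_k\in[p,1-p]$. Given also $x_s$, the variable $y_s$ is Bernoulli with mean $f(x_s)$, where
$$f(x)=\varphi_i\Big(\sum_{k\in V}w_{ki}x(k)\Big).$$

Flipping a coordinate $k\in V$ in the direction $\sigma_{ki}$ always raises $f$ by at least $m$. Hence $|V|\le d:=\lfloor1/m\rfloor$.

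Suppose $\psi$ depends only on the coordinates in a set $S$. Under the conditional law of $x_s$, the functions $(x(k)-\pi_k)/\sqrt{\pi_k(1-\pi_k)}$ are orthonormal. For $k\in V\setminus S$, their inner products with $f-\psi$ have absolute value at least $m\sqrt{p/2}$. Bessel's inequality gives, under this conditional law,
$$\mathbb E(f(x_s)-\psi(x_s))^2\ge|V\setminus S|\,pm^2/2.\tag{9}$$

**The estimator.** Let $L=\lceil\sqrt{72}/(m\sqrt p)\rceil\le10/(m\sqrt p)$. For $S\subset F\setminus\{i\}$ with $|S|\le d$, let $\Psi_S$ be the set of averages of $L$ linear threshold indicators on $\{0,1\}^S$. By [11], there are at most $2\sum_{k\le d}\binom{2^d-1}{k}\le2^{d^2+1}$ such indicators. Therefore $|\Psi_S|\le e^{2Ld^2}\le e^\Gamma$.

Put $a=Mpm^2/6$. Let $\hat V_i$ be the set $S$ in a pair $(S,\psi)$, with $\psi\in\Psi_S$, that minimizes
$$\sum_{s\le M}(y_s-\psi(x_s))^2+\frac a2|S|.$$

**Its error.** Since $\varphi_i$ is monotone, the function $\psi_0=L^{-1}\sum_{l=1}^L\mathbf 1\{f\ge l/L\}$ belongs to $\Psi_V$. It satisfies $|\psi_0-f|\le1/L$. Define
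$$\mathcal L(\psi)=\sum_{s\le M}\big[(y_s-\psi(x_s))^2-(y_s-f(x_s))^2\big].$$
With $\Delta=\psi(x_s)-f(x_s)$, the $s$-th summand is $z=\Delta^2-2\Delta(y_s-f(x_s))$. Conditionally on the past and on $x_s$, Hoeffding's lemma gives
$$\mathbb Ee^{-z}\le e^{-\Delta^2/2}\le1-\Delta^2/3,\qquad\mathbb Ee^z\le e^{3\Delta^2/2}.$$
Using (9) and iterating over $s$,
$$\mathbb Ee^{-\mathcal L(\psi)}\le e^{-a|V\setminus S|}\quad(\psi\in\Psi_S),\qquad\mathbb Ee^{\mathcal L(\psi_0)}\le e^{a/8}.$$

In particular, $\mathcal L(\psi_0)\le a/4$ except with probability $e^{-a/8}$. Take $S\ne V$, and put $k=|V\setminus S|$ and $l=|S\setminus V|$. If $\mathcal L(\psi_0)\le a/4$, then $(S,\psi)$ can be a minimizer only if
$$\mathcal L(\psi)\le a/4+(k-l)a/2.$$
By Markov's inequality, this has probability at most $e^{a/4-(k+l)a/2}\le e^{-(k+l)a/4}$.

At most $N^r$ sets $S$ have $k+l=r$. We may assume $Ne^{-a/4}\le1/2$, since otherwise the claimed bound exceeds one. Summing over $S$ and $\psi$, and using $a\ge np^2m^2/30$, we get
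$$\mathbb P(\hat V_i\ne V)\le e^{-np/9}+e^{-a/8}+2Ne^{\Gamma-a/4}\le4Ne^{\Gamma-np^2m^2/240}.$$
A union bound over $i\in F$ gives the upper bound on $n^*(\mathcal O,\delta)$. ∎
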